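\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Target patterns from one energy estimate]{Target Patterns with Nonlocal Coupling from One Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

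\begin{abstract}
Jaramillo and Venkataramani stated that a weak, localized inhomogeneity creates a branch of target patterns in a planar nonlocal eikonal equation, with a frequency that is small beyond all orders. We give a short proof of the existence of this branch and of the frequency law, for all the inhomogeneities they allow, and we compute the prefactor. Their description of the remainder is false as printed. We show why, and prove a corrected one.

The proof needs neither Fredholm theory nor an intermediate solution. We fix the frequency, apply the Hopf--Cole transform to the averaged phase, and solve for the strength of the inhomogeneity by one contraction. The key estimate is an integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

In an oscillatory medium, a small patch that runs slightly faster than its surroundings can entrain the whole system. Concentric waves then travel outward from the patch and form a \emph{target pattern}. Under diffusive coupling, the phase of the oscillations obeys the viscous eikonal equation $\phi_t=\Delta\phi-|\nabla\phi|^2$ \cite{Ku,DSSS}. For nonlocal coupling, Jaramillo and Venkataramani \cite{JV} proposed the model
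\begin{equation}\label{e:model}
\phi_t=\cL*\phi-|\cJ*\nabla\phi|^2+\eps g(x),\qquad x\in\R^2,
\end{equation}
in which $\eps g$ describes the patch.

With local coupling, the Hopf--Cole substitution $\Psi=e^{-\phi}$ turns a target pattern into the ground state of $-\Delta+\eps g$. Simon \cite{Si} showed that this state exists when $\eps\int g<0$ and that its energy is exponentially small. For the prefactor, see \cite{KL} and the references there. Koll\'ar and Scheel \cite{KS} treated radial inhomogeneities in reaction-diffusion systems, and Jaramillo and Scheel \cite{JS} treated nonlocal coupling on the line. For \eqref{e:model} in the plane, the only argument we know is that of \cite{JV}. It develops Fredholm theory in Kondratiev spaces, constructs an intermediate and an outer solution, and matches them. The same scheme is used in \cite{J} for a local, radial problem with slowly decaying $g$.

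We construct the solution in one step. The averaged phase $\cJ*\phi$ solves a \emph{local} eikonal equation with a small self-consistent potential, and an energy estimate controls that potential uniformly as the frequency tends to zero. We take from \cite{JS,JV} the idea of preconditioning the equation so that its linear part is the Laplacian, and from \cite{JV} the Bessel ansatz. The multiplier in the energy estimate is of the classical Rellich--Morawetz type, and the frequency is read off from Simon's splitting of the Green function.

Let $C_b^\infty$ be the class of smooth functions on $\R^2$ that are bounded together with all their derivatives. We make the following assumptions on the Fourier symbols.

\begin{Hypothesis}\label{h:L}
The symbol $\hat\cL\in C_b^\infty$ is real and radial, $\hat\cL(k)=-|k|^2+O(|k|^4)$ at the origin, and $|\hat\cL(k)|\ge c\min(1,|k|^2)$ for some $c>0$.
\end{Hypothesis}

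\begin{Hypothesis}\label{h:J}
The symbol $\hat\cJ$ is real and radial, $\hat\cJ(0)=1$, and $(1+|k|^2)\hat\cJ\in C_b^\infty$.
\end{Hypothesis}

These follow from the assumptions of \cite{JV}, read as they are used there: $\cL$ is exponentially localized, its symbol vanishes only at the origin, and the localization of $\cJ$ includes its first two derivatives. We use the following notation.
\begin{itemize}
\item $(r,\theta)$ are polar coordinates and $\rho=(1+r^2)^{1/2}$. We write $H^j_\mu=\rho^{-\mu}H^j(\R^2)$, and $\|\cdot\|_\mu$ is the norm of $L^2_\mu=H^0_\mu$.
\item $\chi$ is a smooth cutoff with $0\le\chi\le1$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The $K_n$ are modified Bessel functions, and $\gamma_e$ is Euler's constant.
\item For $\gamma>0$, $\cD=\{\psi\in L^2_{\gamma-1}:\nabla\psi\in H^1_\gamma\}$ is the space used in \cite{JV}. The space $\cD^+$ consists of the functions $\psi=\chi(r)a(\theta)+\psi_1$ with $a\in H^1(S^1)$, $\psi_1\in L^2_{\gamma-1}$ and $\nabla\psi_1,\nabla^2\psi\in L^2_\gamma$. Thus $\cD$ is its subspace $a=0$.
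\end{itemize}

\begin{Theorem}\label{t:main}
Assume Hypotheses \ref{h:L} and \ref{h:J}. Let $g\in L^2_\sigma$ be real, with $\sigma>1$ and $M=\frac1{2\pi}\int g<0$. There are $\eps_0>0$ and $\gamma\in(0,1)$ such that, for $0<\eps<\eps_0$, equation \eqref{e:model} has a solution
\begin{equation}\label{e:form}
\Phi=-\chi(\lambda r)\ln K_0(\lambda r)+\psi(x;\eps)-\lambda^2t,\qquad\lambda=\lambda(\eps)>0,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] The function $\lambda$ is analytic on $(0,\eps_0)$ and $C^1$ on $[0,\eps_0)$, and
\[
\lambda^2=4C(\eps)e^{-2\gamma_e}\exp\Big(\frac2{\eps M}\Big),\qquad C(\eps)=e^{-2I}+O(\eps).
\]
Here $I=(2\pi M)^{-2}\iint\tilde g(x)\tilde g(x')\ln|x-x'|\,dx\,dx'$, and $\tilde g$ has Fourier transform $-|k|^2\hat\cJ\hat g/\hat\cL$.
\item[(ii)] There is $a\in H^1(S^1)$, equal to zero if $g$ is radial, such that $\psi-\chi(r)a\in L^2_{\gamma-1}$. Both depend smoothly on $\eps\in(0,\eps_0)$. Moreover, $\partial_r(\cJ*\Phi)-\lambda-\frac1{2r}$ lies in $L^2_\gamma$ on $\{r>1\}$.
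\item[(iii)] If $g\in H^2_\sigma$, then $\eps\mapsto\psi$ is a smooth map $(0,\eps_0)\to\cD^+$, and $\psi=a(\theta)+O(r^{-\gamma})$ as $r\to\infty$. If $g\in H^3_\sigma$, the wavenumber also satisfies the pointwise expansion
\[
|\nabla\Phi|=\lambda+\frac1{2r}+O(r^{-1-\gamma}).
\]
\item[(iv)] After subtraction of an $\eps$-dependent constant, $\Phi(\cdot,0)$ is a $C^1$ map $[0,\eps_0)\to L^2_\loc$ that vanishes at $\eps=0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{r:compare}
Theorem 1 of \cite{JV} asserts, for every $g\in L^2_\sigma$ with $M<0$, that $\psi$ is a $C^1$ map $[0,\eps_0)\to\cD$. We do not prove that assertion, because it is false. Appendix \ref{s:app} shows the following.
\begin{enumerate}
\item[(a)] For every $g$, the norm of $\psi$ in $\cD$ must blow up as $\eps\to0$. Part (iv) replaces the claim at $\eps=0$.
\item[(b)] If $\psi\in\cD$, then $g\in H^2_\loc$. This explains the assumption in (iii).
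\item[(c)] For nonradial $g$, the limit $a(\theta)$ need not be constant.
\end{enumerate}
The wavenumber formula of \cite{JV} also omits the term $1/(2r)$, which comes from $K_0$ itself. For radial $g\in H^2_\sigma$ and $\eps>0$, we obtain $\psi\in\cD$ and $\psi=O(r^{-\gamma})$, as stated there.
\end{Remark}

Section \ref{s:profile} describes the approximate solution, and Section \ref{s:spaces} proves the linear estimate. Section \ref{s:nonlocal} solves the nonlinear problem and proves Theorem \ref{t:main}. Lowering $\sigma$ if necessary, we assume throughout that
\[
\sigma=1+\delta,\qquad0<\delta\le\tfrac1{20},\qquad\gamma=\tfrac\delta2,\qquad s=\delta+\tfrac12 .
\]

\section{The Bessel profile for 2D target patterns}\label{s:profile}

The function $-\ln K_0(\lambda r)$ solves $\Delta u-|\nabla u|^2+\lambda^2=0$ for $r>0$. If we write
\[
\lambda=2e^{-\gamma_e-A},
\]
then $K_0(\lambda r)\approx A-\ln r$ in the core. Balancing the flux $2\pi/A$ against the source $-2\pi\eps M$ suggests that $A\approx-1/(\eps M)$. We therefore take $A$ as the parameter and $\eps$ as an unknown. We allow $A$ to be complex, so that Cauchy's estimate will supply all derivatives with respect to parameters.

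\begin{Lemma}\label{l:bessel}
Let $\beta(z)=-zK_0'(z)/K_0(z)$ and $b(z)=\beta(z)-z$. There is $\alpha_0\in(0,\pi/8)$ such that, for $|\arg z|\le\alpha_0$ and $j\ge0$,
\[
\Re\beta>0,\qquad|b|\le\tfrac35,\qquad|(z\partial_z)^jb|\le\frac{C_j}{\ln(2+1/|z|)} .
\]
Moreover, $b=\frac12+O(1/z)$ at infinity.
\end{Lemma}

\begin{proof}
For $|\arg z|\le\pi/4$, Bessel's equation gives
\[
-zK_0'(z)\overline{K_0(z)}=\int_1^\infty\big(|zK_0'(zr)|^2+z^2|K_0(zr)|^2\big)\,r\,dr .
\]
The real part is positive, so $K_0\neq0$ and $\Re\beta>0$. The standard expansions at $0$ and $\infty$ \cite[\S\S9.6--9.7]{AS} give the last claim and the case $j=0$ in this sector. Cauchy's estimate in $\ln z$ then gives every $j$ for $|\arg z|\le\pi/8$. For real $z$, integration by parts in $K_n(z)=\int_0^\infty e^{-z\cosh\tau}\cosh(n\tau)\,d\tau$ yields
\[
2z(K_1-K_0)=\int_0^\infty e^{-z\cosh\tau}\operatorname{sech}^2(\tau/2)\,d\tau\in(0,K_0).
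\]
Hence $0<b<\frac12$ for $z>0$. Since $zb'$ is bounded, $|b|\le\frac35$ in a thin sector.
\end{proof}

Let $\Sigma=\{\Re A>A_0,\ |\Im A|<\alpha_0\}$ with $A_0$ large, and put $\eta=1/\Re A$. Constants are independent of $A\in\Sigma$ unless we say otherwise. Define the radial functions
\[
p=\chi(r)\frac{\beta(\lambda r)}r,\qquad u_0=\int_0^rp,\qquad\Psi_0=e^{-u_0},\qquad E=\Delta u_0-p^2+\lambda^2 .
\]
For $r\le1$ we have $\Psi_0=1$. For $r\ge2$, $\Psi_0$ is a multiple of $K_0(\lambda r)$ and $E=0$. Since $1/\ln(2+1/|\lambda r|)\le C\eta\ln(2r)$ for $r\ge1$, Lemma \ref{l:bessel} gives
\begin{gather}
\Re p\ge0,\qquad 2rp=2\lambda r+B\quad\text{with }|B|\le\tfrac65+4|\lambda|\le\tfrac54,\label{e:drift}\\
|\nabla^j(p-\lambda)|\le C_j\eta\rho^{-1-j}\ln(2\rho).\label{e:p}
\end{gather}
It follows that $|\Psi_0-1|\le\min(2,|u_0|)$ and $|u_0|\le|\lambda|r+C\eta\ln^2(2\rho)$. Therefore
\begin{equation}\label{e:errors}
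|\Psi_0|\le1,\quad|\Psi_0-1|\le C\eta\rho^\gamma,\quad\|E\|_{H^j_\sigma}\le C_j\eta,\quad\|\Delta(p^2)\|_{H^j_\sigma}\le C_j\eta^2 .
\end{equation}

\section{Weighted spaces}\label{s:spaces}

We use two general facts. First, a Fourier multiplier with symbol in $C_b^\infty$ is bounded on every $H^j_\mu$. This is Leibniz' rule for $\mu=0,1,2,\dots$, and follows for other $\mu$ by duality and interpolation. Second, a locally bounded function with values in a Banach space is holomorphic if its compositions with a separating family of bounded functionals are holomorphic \cite{AN}. To prove holomorphy it therefore suffices to prove bounds and to test against compactly supported functions.

Write $D=r\partial_r$ and $d\nu=r^{2\delta-1}dr\,d\theta$, so that $\int|r^2F|^2d\nu\le\|F\|_\sigma^2$. Let $X$ be the Banach space of complex functions $h$ with $h(0)=0$ and finite norm
\begin{gather*}
\|h\|_X=\|h\|_{L^\infty}+\|\nabla h\|_{s-1}+\|\nabla^2h\|_s+[Dh],\\
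\text{where}\quad[y]^2=\int\big(|Dy|^2+|y_\theta|^2+(1+|\lambda|r)|y|^2\big)\,d\nu .
\end{gather*}
The space does not depend on $A$, and its norms are locally uniformly equivalent. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:limit}
\|h(r_2,\cdot)-h(r_1,\cdot)\|_{H^1(S^1)}\le Cr_1^{-\delta}[Dh],\qquad r_2>r_1>0 .
\end{equation}

\begin{Lemma}\label{l:embed}
\textup{(a)} If $h\in X$, then $\||\nabla h|^2\|_s\le C\|h\|_X^2$ and $\|\rho^{1/2}\nabla h\|_{L^{2/\delta}}\le C\|h\|_X$.

\textup{(b)} If $Z\in L^2_{\mu-1}$ and $\nabla Z\in H^{1/2}_\mu$, then $Z=O(\rho^{\gamma-\mu})$.
\end{Lemma}

\begin{proof}
Work on the annuli $R<r<2R$ for $R=1,2,4,\dots$, and on the unit disc with $R=1$. On each set put $\kappa_R=\|\nabla^2h\|_{L^2}+R^{-1}\|\nabla h\|_{L^2}$. The rescaled Gagliardo--Nirenberg, Sobolev and Morrey inequalities read
\begin{gather*}
\|\nabla h\|_{L^4}^2\le C\|h\|_{L^\infty}\kappa_R,\qquad\|\nabla h\|_{L^{2/\delta}}\le CR^\delta\kappa_R,\\
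\|Z\|_{L^\infty}\le CR^\gamma\|\nabla Z\|_{L^{2/(1-\gamma)}}+CR^{-1}\|Z\|_{L^2}.
\end{gather*}
Now use $\sum R^{2s}\kappa_R^2\le C\|h\|_X^2$ and $H^{1/2}\subset L^{2/(1-\gamma)}$.
\end{proof}

\subsection{The Laplacian with a radial drift}

The linearization of the eikonal equation at $u_0$ is
\[
P=\Delta-2p\,\partial_r=\Psi_0^{-2}\,\nabla\cdot\Psi_0^2\nabla .
\]

\begin{Proposition}\label{p:linear}
There are linear operators $G:L^2_\sigma\to X$, holomorphic in $A\in\Sigma$ and uniformly bounded, such that $PGF=F$ whenever $\int\Psi_0^2F=0$. They preserve radial functions and, for real $A$, real functions.
\end{Proposition}

\begin{proof}
\emph{The energy estimate.} Let $F=F_n(r)e^{in\theta}$ with $F_n\in C_c^\infty(0,\infty)$. Suppose that $h=h_n(r)e^{in\theta}$ solves $Ph=F$ and $h(0)=0$. Suppose also that $h_n$ is a multiple of $r^{|n|}$ near $0$ and of $K_n(\lambda r)/K_0(\lambda r)$ near $\infty$; these are homogeneous solutions there. Put $y=Dh$. At infinity $h=O(1)$ and $y,Dy=O(1/r)$, so no boundary terms arise below. By \eqref{e:drift},
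\begin{equation}\label{e:polar}
Dy+h_{\theta\theta}-2\lambda ry=r^2F+By .
\end{equation}
Multiply by $e^{-i\alpha}(D\bar y+2\delta\bar y)$, where $\alpha=\arg\lambda$, integrate against $d\nu$, and take real parts. Since $D\bar y+2\delta\bar y=r^{-2\delta}D(r^{2\delta}\bar y)$, integration by parts gives
\begin{multline*}
\cos\alpha\int\big(|Dy|^2+|y_\theta|^2\big)d\nu+(1-2\delta)|\lambda|\int r|y|^2d\nu\\
=\Re\Big(e^{-i\alpha}\int\big((r^2F+By)(D\bar y+2\delta\bar y)-2\delta\bar y\,Dy\big)\,d\nu\Big).
\end{multline*}
Using $|B|\le\frac54$, $\delta\le\frac1{20}$ and $|\alpha|<\frac\pi8$, we get
\begin{multline}\label{e:energy}
\frac9{10}\int\big(|Dy|^2+|y_\theta|^2+|\lambda|r|y|^2\big)d\nu\\
\le\frac45\int\big(|Dy|^2+|y|^2\big)d\nu+\int|r^2F|\big(|Dy|+|y|\big)d\nu .
\end{multline}
If $n\ne0$, then $|y|\le|y_\theta|$ and the first term on the right is absorbed. If $n=0$, the equation is $Dy-2rpy=r^2F$. Multiplying it by $-\bar y$ and using $\Re p\ge0$ gives $\delta\int|y|^2d\nu\le\int|r^2F||y|\,d\nu$, which we combine with \eqref{e:energy}. In both cases
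\begin{equation}\label{e:key}
[Dh]\le C\|F\|_\sigma .
\end{equation}

\emph{Existence of $h$.} For $n\ne0$, \eqref{e:key} with $F=0$ shows that the homogeneous solutions with the prescribed behavior at $0$ and at $\infty$ are independent. Variation of constants then produces $h$. For $n=0$, first replace $F$ by $F-F_*\int\Psi_0^2F$, where $F_*$ is a fixed smooth radial bump of mass one supported in $\frac12<r<1$. Then
\[
y=-\Psi_0^{-2}\int_r^\infty\Psi_0^2F\,r'dr'
\]
vanishes near $0$ and $\infty$, and we take $h=\int_0^ry\,dr'/r'$. In both cases $h$ is holomorphic in $A$. Set $GF=h$ and extend by linearity. By orthogonality, \eqref{e:key} holds for finite sums of modes.

\emph{The rest of the norm.} Equation \eqref{e:polar} and \eqref{e:key} give
\[
\int_{r>1/2}r^{-1}|h_{\theta\theta}|^2d\nu\le C\|F\|_\sigma^2 ,
\]
and Poincar\'e's inequality on circles gives the same bound for $h_\theta$. Since
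\[
r|\nabla h|+r^2|\nabla^2h|\le C\big(|y|+|Dy|+|y_\theta|+|h_\theta|+|h_{\theta\theta}|\big),
\]
this bounds $\|\nabla h\|_{s-1}$ and $\|\nabla^2h\|_s$ on $r>\frac12$. In the unit disc $P=\Delta$ and $h(0)=0$, so the interior elliptic estimate bounds $h$ there in $H^2\subset L^\infty$. Finally, \eqref{e:limit} bounds $h$ for $r>1$. Thus $\|GF\|_X\le C\|F\|_\sigma$ on a dense subspace, and $G$ extends to $L^2_\sigma$.
\end{proof}

\section{Nonlocal eikonal equations}\label{s:nonlocal}

From now on we omit the convolution sign, and we write $Z^2=Z\cdot Z$ for complex vectors.

\subsection{Nonlocal operators}

Define Fourier multipliers by
\[
\hat\cQ=-\frac{\hat\cL}{|k|^2},\qquad\hat\cK=\frac{\hat\cJ}{\hat\cQ},\qquad\hat\cT=\frac{1-\hat\cJ}{\hat\cL},\qquad\hat\cR=\frac{1-\hat\cK}{|k|^2}.
\]
A smooth radial function that vanishes at the origin is $|k|^2$ times a smooth function. The hypotheses therefore place $\hat\cQ$, $\hat\cK$, $\hat\cT$ and $(1+|k|^2)\hat\cR$ in $C_b^\infty$. Note that $\cK-1=\cR\Delta$, $\tilde g=\cK g$ and $\int\tilde g=2\pi M$.

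\begin{Lemma}\label{l:reduce}
Let $u\in H^2_{-3}$ solve
\begin{equation}\label{e:local}
\Delta u-(\nabla u)^2+\lambda^2+V=0,\quad\text{where}\quad V=\eps\tilde g-N,\quad N=(\cK-1)(\nabla u)^2 .
\end{equation}
Put $f=(\nabla u)^2-\lambda^2-\eps g$ and $\phi=u+\cT f$. Then $\cJ\phi=u$ and $\cL\phi=f$. For real $u$, $\eps$ and $\lambda$, the function $\phi-\lambda^2t$ therefore solves \eqref{e:model}.
\end{Lemma}

\begin{proof}
Equation \eqref{e:local} says that $\Delta u=\cK f$. Applying $\cQ$ gives $\cL u=\cJ f$. Hence $\cL\phi=\cJ f+(1-\cJ)f=f$, and $\cJ\phi=\cJ u+\cT\cL u=u$.
\end{proof}

\subsection{The solution for fixed frequency}

For $\|h\|_X\le\frac12$, set
\[
w=-\ln(1+h),\qquad u=u_0+w,\qquad\Psi=e^{-u}=\Psi_0(1+h).
\]
Since $\Delta u-(\nabla u)^2+\lambda^2=E-Ph/(1+h)$, equation \eqref{e:local} becomes
\begin{equation}\label{e:h}
Ph=(1+h)(E+\eps\tilde g-N).
\end{equation}
We write $(\nabla u)^2=p^2+q$, where
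\[
q=2pw_r+(\nabla w)^2=-\frac{2ph_r}{1+h}+\frac{(\nabla h)^2}{(1+h)^2}.
\]

\begin{Lemma}\label{l:N}
If $\|h\|_X\le\frac12$, then $q\in L^2_s$, $\int N=0$, and
\[
\|\nabla q\|_{H^{-1/2}_\sigma}+\|N\|_\sigma\le C\big(\eta^2+\|h\|_X^2\big).
\]
\end{Lemma}

\begin{proof}
Differentiation gives
\begin{equation}\label{e:dq}
|\nabla q|\le C|\nabla(ph_r)|+C|\nabla h|\,U,\qquad U=|ph_r|+|\nabla^2h|+|\nabla h|^2 .
\end{equation}
Here $ph_r=pr^{-1}Dh$ vanishes for $r<1$. By \eqref{e:p}, $|p|+r|p'|\le C\eta$, so $\|\nabla(ph_r)\|_\sigma\le C\eta[Dh]$. By \eqref{e:drift} and Lemma \ref{l:embed}(a), $\|U\|_s\le C\|h\|_X$; in particular $q\in L^2_s$. H\"older's inequality now gives
\[
\big\|\rho^\sigma|\nabla h|\,U\big\|_{L^{2/\sigma}}\le\|\rho^{1/2}\nabla h\|_{L^{2/\delta}}\|U\|_s\le C\|h\|_X^2 .
\]
As $L^{2/\sigma}\subset H^{-1/2}$, this proves the bound on $\nabla q$. The bound on
\[
N=\cR\Delta(p^2)+\nabla\cdot\cR\nabla q
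\]
follows from \eqref{e:errors}, because $\cR$ gains two derivatives. Finally, $N\in L^1$ is the divergence of $\cR\nabla(p^2+q)\in L^2$. Thus $\hat N$ is continuous and $\hat N/|k|\in L^2$, which forces $\hat N(0)=0$.
\end{proof}

\begin{Proposition}\label{p:fixed}
If $A_0$ is large, there is a holomorphic map $\Sigma\ni A\mapsto(\eps,h)\in\C\times X$ that solves \eqref{e:h} and satisfies $|\eps|+\|h\|_X\le C\eta$. It is real for real $A$, and $h$ is radial if $g$ is.
\end{Proposition}

\begin{proof}
Define
\[
\eps(h)=\frac{\int\Psi_0^2(1+h)(N-E)}{\int\Psi_0^2(1+h)\tilde g},\qquad
\cF(h)=G\big((1+h)(E+\eps(h)\tilde g-N)\big).
\]
The choice of $\eps(h)$ enforces the solvability condition of Proposition \ref{p:linear}, so fixed points of $\cF$ solve \eqref{e:h}. By \eqref{e:errors}, the denominator is $2\pi M+O(\eta+\|h\|_X)$. For small $\eta$ and $h$, both maps are therefore holomorphic in $(A,h)$, and Lemma \ref{l:N} gives
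\begin{equation}\label{e:quad}
|\eps(h)|+\|\cF(h)\|_X\le C\big(\eta+\|h\|_X^2\big).
\end{equation}
Choose $r_0$ small and then $A_0$ large, so that $\cF$ maps the ball of radius $2r_0$ into the ball of radius $r_0/2$. By Cauchy's estimate, $\cF$ has Lipschitz constant at most $\frac12$ on the ball of radius $r_0$. The iterates $\cF^n(0)$ thus converge to a fixed point, uniformly in $A$. They are holomorphic in $A$ and have the stated symmetries, hence so does the limit. The bound follows from \eqref{e:quad}.
\end{proof}

\subsection{Matching and proof of the main theorem}

We keep the solution of Proposition \ref{p:fixed}. It remains to invert $A\mapsto\eps$ and to describe $\phi$.

\begin{Proposition}\label{p:match}
Uniformly on $\Sigma$, we have $1/(\eps M)=I-A+O(\eta)$.
\end{Proposition}

\begin{proof}
The function $\Psi$ is bounded and solves $(\lambda^2-\Delta)\Psi=-V\Psi$. Hence $2\pi\Psi=-K_0(\lambda|\cdot|)*(V\Psi)$. Since $K_0(\lambda r)=A-\ln r+O(|\lambda r|^\gamma)$ for all $r>0$,
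\begin{equation}\label{e:green}
2\pi\Psi(x)=-A\int V\Psi+\int\ln|x-x'|\,(V\Psi)(x')\,dx'+O(|\lambda|^\gamma\rho^\gamma).
\end{equation}
We know that $|\Psi-1|\le C\eta\rho^\gamma$, $\|N\|_\sigma\le C\eta^2$ and $\int N=0$. With $m=\int\tilde g\Psi=2\pi M+O(\eta)$, this gives
\begin{equation}\label{e:VPsi}
\int V\Psi=\eps m+O(\eta^3),\qquad\|V\Psi-\eps\tilde g\|_{1+\gamma}\le C\eta^2 .
\end{equation}
The kernel $\ln|x-x'|$ defines a bounded bilinear form on $L^2_{1+\gamma}$. Integrating \eqref{e:green} against $\tilde g$ therefore yields
\[
2\pi m=-2\pi MA\,\eps m+(2\pi M)^2I\eps+O(\eta^2).
\]
Dividing by $2\pi m$, we get $\eps M(I-A)=1+O(\eta^2)$, which is the claim.
\end{proof}

The next lemma is needed only for part (iii). Its bounds are locally uniform in $A$.

\begin{Lemma}\label{l:reg}
If $g\in H^j_\sigma$ for an integer $j\ge1$, then $\nabla q\in H^j_\sigma$, $\nabla w=O(\rho^{-1/2-\gamma})$ and $Dw=O(\rho^{-\gamma})$.
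\end{Lemma}

\begin{proof}
We have $\Delta w=\cK(q-\eps g)+\cR\Delta(p^2)-E$, and $\nabla^2w\in L^2_s$ by Lemma \ref{l:embed}(a). If $\nabla q\in H^{i-1}_\sigma$ for some $i\in(0,j]$, then $\nabla\Delta w\in H^{i-1}_\sigma$, and elliptic regularity gives $\nabla^2w\in H^i_s$. By Lemma \ref{l:N} this applies with $i=\frac12$, so Lemma \ref{l:embed}(b) gives the bound on $\nabla w$. Hence $\nabla h=O(\rho^{-1/2})$, and \eqref{e:dq} shows that $\nabla q\in L^2_\sigma$. Also $\nabla Dw\in L^2_\delta$, because $Dw=-Dh/(1+h)$ and $Dh\in L^2_{\delta-1/2}$.

Suppose now that $\nabla q\in H^{i-1}_\sigma$ for an integer $1\le i\le j$. Then $\nabla^2w\in H^i_s$. Since $\Delta Dw=(D+2)\Delta w\in H^{i-1}_\delta$, we also have $\nabla Dw\in H^i_\delta$. It follows that
\[
\nabla q=2\nabla(pr^{-1}Dw)+2\nabla^2w\,\nabla w\in H^i_\sigma .
\]
For the first term we use \eqref{e:p}. In each derivative of the second term, either one factor is $\nabla w=O(\rho^{-1/2})$, or both factors lie in $H^1_s\subset\rho^{-s}L^4$, and $2s\ge\sigma$. This completes the induction. Lemma \ref{l:embed}(b) gives the bound on $Dw$.
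\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Part \textup{(i)}.} By Proposition \ref{p:match} and Cauchy's estimate, $\frac{d}{dA}\frac1{\eps M}=-1+O(\eta)$ for large real $A$. Thus $A\mapsto\eps$ is an analytic diffeomorphism from a half-line onto an interval $(0,\eps_0)$, with
\[
A=-\frac1{\eps M}+I+O(\eps),\qquad\frac{dA}{d\eps}=O(\eps^{-2}).
\]
Substituting in $\lambda=2e^{-\gamma_e-A}$ gives the formula for $\lambda^2$. It also shows that $\lambda$ and $d\lambda/d\eps$ tend to $0$ with $\eps$.

\emph{Parts \textup{(ii)} and \textup{(iii)}.} Here constants may depend on $A$, locally uniformly. By \eqref{e:limit}, there is $w_\infty$ with $\|w(r,\cdot)-w_\infty\|_{H^1(S^1)}\le Cr^{-\delta}$ for $r\ge1$. Since also $w_r\in L^2_\delta$ and $\nabla^2w\in L^2_s$, we have $w\in\cD^+$. Let $c_1$ be the mean of $w_\infty$, and let $c_2$ be the constant value of $u_0+\chi(\lambda r)\ln K_0(\lambda r)$ for large $r$. By Lemma \ref{l:reduce}, $\Phi=\phi-c_1-c_2-\lambda^2t$ solves \eqref{e:model}. It has the form \eqref{e:form}, with $a=w_\infty-c_1$ and
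\[
\psi=\big(u_0+\chi(\lambda r)\ln K_0(\lambda r)-c_2\big)+(w-c_1)+\cT f .
\]
The first term has compact support and is smooth in $(x,\eps)$. If $g$ is radial, then $a=0$. By \eqref{e:p} and Lemma \ref{l:N},
\[
f=(p^2-\lambda^2)+q-\eps g\in L^2_{\delta-1},
\]
so $\psi-\chi(r)a\in L^2_{\gamma-1}$. Furthermore, $\partial_r\cJ\Phi=p+w_r$ and $p=\lambda+\frac1{2r}+O(r^{-2})$, which gives the last claim of (ii).

If $g\in H^2_\sigma$, Lemma \ref{l:reg} gives $\nabla f\in H^1_\delta$. Hence $\cT f\in\cD$, and $\cT f=O(\rho^{-\gamma})$ by Lemma \ref{l:embed}(b). If $g\in H^3_\sigma$, then $\nabla^2f\in H^1_\sigma$, so likewise $\nabla\cT f=O(\rho^{-1-\gamma})$. The pointwise bounds of Lemma \ref{l:reg} then give
\[
\partial_r\Phi=\lambda+\tfrac1{2r}+O(r^{-1-\gamma}),\qquad r^{-1}\partial_\theta\Phi=O(r^{-1/2-\gamma}),
\]
and the expansion of $|\nabla\Phi|$ follows. The bounds on $w$ and $\cT f$ hold locally uniformly for complex $A$. These functions are therefore holomorphic in the corresponding spaces, which proves the smooth dependence on $\eps$.

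\emph{Part \textup{(iv)}.} All limits are taken as $\Re A\to\infty$ in $\Sigma$, where $|\eps|$ is comparable to $\eta$. The operator
\[
\Lambda F(x)=\frac1{2\pi}\int\ln\frac{|x-x'|}{|x'|}\,F(x')\,dx'
\]
is continuous from $L^2_\mu$ to $H^2_\loc$ for $\mu>1$. By \eqref{e:green} and $\Psi(0)=1$,
\begin{equation}\label{e:core}
\Psi=1+\Lambda(V\Psi)+O(|\lambda|^\gamma)
\end{equation}
locally uniformly. This also holds in $H^2_\loc$, because the error has Laplacian $\lambda^2\Psi$. By \eqref{e:VPsi}, $(\Psi-1)/\eps$ converges in $H^2_\loc$, so $\eps^{-2}(\nabla u)^2$ converges in $L^2_\loc$. Being bounded in $L^2_{-2}$, it converges in $L^2_{-3}$, and hence so do $\eps^{-2}N$ and $\eps^{-2}\cT(f+\eps g)$. Then $\eps^{-2}(V\Psi-\eps\tilde g)$ converges in $L^2_\loc$, and by \eqref{e:VPsi} in $L^2_{1+\gamma/2}$.

Returning to \eqref{e:core}, we find that $\Psi$, and with it $\phi=-\ln\Psi+\cT f$, has an expansion to second order:
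\[
\phi=\eps\phi_1+\eps^2\phi_2+o(\eta^2)\quad\text{in }L^2_\loc .
\]
By Cauchy's estimate, the $A$-derivative of the remainder is $o(\eta^2)$ for real $A$. Since $dA/d\eps=O(\eta^{-2})$, we conclude that $\phi\to0$ and $\partial_\eps\phi\to\phi_1$ as $\eps\to0$.
\end{proof}

\section{Discussion}

In the outer construction of \cite[\S4.3]{JV}, the operator $\Delta-2\lambda\partial_r:\cD\to L^2_\gamma$ is treated as invertible, and $\eps$ and $\lambda$ appear as independent parameters. For $\lambda>0$, however, the range of this operator is orthogonal to $e^{-2\lambda r}$. The corresponding condition here is $\int\Psi_0^2F=0$. Imposing it selects $\eps$ as a function of $\lambda$, which is why no intermediate solution is needed.

The nonlocal coupling affects the leading term of the frequency only through the effective inhomogeneity $\tilde g=\cK g$ in the prefactor. The wavenumber becomes radial at infinity, while the phase can retain an angular profile $a(\theta)$. We have not addressed stability, or uniqueness outside the ball of Proposition \ref{p:fixed}.

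\appendix

\section{Why the statement needs correcting}\label{s:app}

We justify the three claims of Remark \ref{r:compare}. The first refutes the printed statement for all admissible kernels and every $g$.

\begin{Proposition}
Let $\gamma>0$ and $g\in L^2_\sigma$. Suppose that \eqref{e:form} solves \eqref{e:model} for a sequence $(\eps_n,\lambda_n,\psi_n)$ with $\eps_n\to0$ and $\lambda_n\to0^+$. Then $\|\nabla\psi_n\|_\gamma\to\infty$.
\end{Proposition}

\begin{proof}
Suppose that a subsequence is bounded. Put $\phi_*=-\chi(r)\ln K_0(r)$ and $\phi_n=\phi_*+\psi_n(\cdot/\lambda_n)$. Then
\[
\nabla\cdot\cQ_n\nabla\phi_n-|\cJ_n\nabla\phi_n|^2+1+\eps_n\lambda_n^{-2}g(x/\lambda_n)=0,
\]
where $\cQ_n$ and $\cJ_n$ have symbols $\hat\cQ(\lambda_nk)$ and $\hat\cJ(\lambda_nk)$. These operators tend strongly to the identity on $L^2_{-2}$, which contains $\nabla\phi_*$. The fields $\cQ\nabla\psi_n$ and $\cJ\nabla\psi_n$ are bounded in $L^2_\gamma$, so their rescalings are $O(\lambda_n^\gamma)$ in $L^2_\loc(\R^2\setminus\{0\})$. The last term of the equation tends to zero in $L^1$. In the limit, $\Delta\phi_*-|\nabla\phi_*|^2+1=0$ away from the origin. This is impossible, since $\phi_*=0$ for $r<1$.
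\end{proof}

For claim (b), suppose that $\psi\in\cD$. Then $\cL\Phi\in H^2_\loc$ and $\cJ\nabla\Phi\in H^3_\loc$, so \eqref{e:model} gives $g\in H^2_\loc$.

For claim (c), take the solution of Theorem \ref{t:main} for a radial $g_0\in C_c^\infty$, and translate it by $x_0\ne0$. The result is a solution for $g=g_0(\cdot-x_0)$, with
\[
a(\theta)=\lim_{r\to\infty}\ln\frac{K_0(\lambda r)}{K_0(\lambda|x-x_0|)}=-\lambda\,x_0\cdot(\cos\theta,\sin\theta).
\]
This holds for all admissible kernels. For the pair $\cL=\Delta(1-\Delta)^{-1}$, $\cJ=(1-\Delta)^{-1}$ used in the simulations of \cite{JV}, we can also exclude every other solution. (This $\cJ$ is not $C^2$, but it satisfies Hypothesis \ref{h:J}.) Indeed, here $\cL=\Delta\cJ$. For any solution \eqref{e:form} with bounded $\psi$, the function $e^{-\cJ\Phi(\cdot,0)}$ is then a positive $L^2$ eigenfunction of $-\Delta+\eps g$. It is therefore the ground state, which is unique up to a factor \cite[\S XIII.12]{RS}. Hence no solution has a decaying $\psi$.

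\end{document}
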